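\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}
\def\F{\mathsf{k}}
\def\m{\mathfrak{m}}
\def\w{\mathsf{w}}
\title{Jordan type and Hilbert function: a short proof
\footnote{\textbf{Keywords}: Artinian algebra, dominance order, filtration, Hilbert function, Jordan type. \textbf{2020 Mathematics Subject Classification}: Primary: 13E10; Secondary: 13D40, 15A21.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Multiplication by a non-unit $\ell$ of a local Artinian algebra is nilpotent on every finite module $M$, and the sizes of its Jordan blocks form a partition $P_{\ell,M}$. A.~Iarrobino, P.~Macias Marques and C.~McDaniel proved that $P_{\ell,M}$ is dominated by the conjugate of the Hilbert function of $M$. They used a double induction in the local case, and a separate argument in the graded case.\par
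We obtain both cases from one application of the rank--nullity theorem, inside the span of the longest Jordan strings. The proof works over any field, and in the graded case it does not require $\ell$ to be homogeneous. Its case of equality gives a short proof of their result relating strong Lefschetz Jordan type to the strong Lefschetz property.
\end{abstract}
\tableofcontents

\section{Introduction.}
The Jordan type of an element $\ell$ in the maximal ideal of an Artinian algebra records the ranks of multiplication by all the powers of $\ell$. It is a natural substitute for the Lefschetz properties when there is no grading. The basic restriction on it is the inequality
\begin{equation}\label{introeq}
P_{\ell,M}\le H(M)^\vee
\end{equation}
between the Jordan type on a module $M$ and the conjugate of the Hilbert function, shown by A.~Iarrobino, P.~Macias Marques and C.~McDaniel \cite[Theorem 2.5]{IMM}. For later uses see \cite{IM} and the survey \cite{AIM}.\vskip 0.2cm

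Our main goal is a simpler proof of \eqref{introeq}. Let $N$ be the span of the $r$ longest Jordan strings of $\ell$, and intersect $N$ with the filtration that defines $H(M)=(h_0,\ldots,h_j)$. At step $i$ the dimension drops by at most $h_i$, since $N\subset M$. It also drops by at most $r$, since $\ell$ maps each term into the next with a kernel of dimension at most $r$. Adding the drops gives \eqref{introeq}. Our second goal is to see what this count says when equality holds.\vskip 0.2cm

The linear algebra behind \eqref{introeq} is classical, and we know three earlier approaches to it. The local proof in \cite{IMM} splits off one longest string at a time, by induction on a pair of lengths; the graded proof there uses a homogeneous Jordan basis. In Lie theory, the inequality follows by semicontinuity once one knows the generic Jordan type of a strictly block triangular matrix. That type was found by M.~Gerstenhaber \cite{Ger}; for proofs over $\mathbb C$ using Richardson orbits see K.~Baur \cite[\S 3]{Ba}, and M.~Fenn and E.~Sommers \cite[\S 6.1]{FS}. Finally, the Jordan types of $\ell$ on the terms of a flag can be assembled into a tableau, from which the inequality can be read. This idea goes back to N.~Spaltenstein \cite{Sp}; for partial flags see S.~Karp and H.~Thomas \cite{KT}.

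Our argument is closest to the graded half of the proof in \cite{IMM}, which counts the vectors of each degree in the $r$ longest strings. We keep that plan, but count dimensions of subquotients of their span. The rank--nullity step is the one behind J.~Watanabe's bound $\dim_\F \A/\ell\A$ for the number of generators of an ideal of $\A$ \cite{Wa}, applied here to $N$. The final summation is that of the easy half of the Gale--Ryser theorem \cite[Chapter 6]{Ry}. What we offer is this combination, which we have not found in the literature.

\subsubsection{Detailed Overview.}
The whole proof is in \S\ref{proofsec}, and it uses only the Jordan normal form and rank--nullity. In \S\ref{comparesec} we compare it with the earlier proofs and give two examples. In Section \ref{equalsec} we treat the case of equality, and recover the harder direction of \cite[Proposition 2.14]{IMM}.

\subsection{Notation.}
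The field $\F$ is arbitrary, and all vector spaces and modules have finite dimension over $\F$. We write $\dim$ for $\dim_\F$. Inclusions need not be strict.

\subsubsection{Partitions and Jordan type.}
We extend each partition by zeros. For partitions $P=(p_1\ge p_2\ge\cdots)$ and $Q=(q_1\ge q_2\ge\cdots)$ of the same integer, $P\le Q$ in the \emph{dominance order} means that $p_1+\cdots+p_r\le q_1+\cdots+q_r$ for all $r\ge 1$.

The \emph{conjugate} of a sequence $H=(h_0,\ldots,h_j)$ of non-negative integers is the partition $H^\vee=(q_1,q_2,\ldots)$ with $q_t=\#\{i\mid h_i\ge t\}$. An index $i$ is counted in exactly $\min\{r,h_i\}$ of the numbers $q_1,\ldots,q_r$, so
\begin{equation}\label{conjeq}
q_1+\cdots+q_r=\sum_{i=0}^j\min\{r,h_i\}.
\end{equation}

A nilpotent endomorphism $\ell$ of a vector space $M$ has a \emph{Jordan basis}: a basis that is a disjoint union of \emph{strings} $(z_t,\ell z_t,\ldots,\ell^{p_t-1}z_t)$, with $\ell^{p_t}z_t=0$ and $p_1\ge p_2\ge\cdots$. The \emph{Jordan type} of $\ell$ is $P_{\ell,M}=(p_1,p_2,\ldots)$.

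\subsubsection{Hilbert functions.}
The \emph{Hilbert function} of a filtration $M=F_0\supset F_1\supset\cdots\supset F_{j+1}=0$ by subspaces is the sequence $(h_0,\ldots,h_j)$ with $h_i=\dim F_i/F_{i+1}$.

Let $(\A,\m,\F)$ be a local Artinian $\F$-algebra, and let $M$ be an $\A$-module. Then $M$ has the $\m$-adic filtration $F_i=\m^iM$. When $M$ is given as a submodule of $\A^k$, as in \cite{IMM}, it also has the filtration by order, $F_i=M\cap\m^i\A^k$. The two agree for $M=\A$. We write $H(M)$ for the Hilbert function of either one; the theorem holds for both.

A \emph{weight function} $\w$ on $\A$ specifies a grading $\A=\bigoplus_{i\ge0}\A_i$, possibly non-standard. We require $\A_0=\F$, so that $\m=\bigoplus_{i\ge1}\A_i$. For a graded module $M=\bigoplus_i M_i$ we set $H_\w(M)=(\dim M_i)_i$. A shift of degrees does not change $H_\w(M)^\vee$, so we assume that $M_i=0$ for $i<0$.

\section{Jordan type and Hilbert function.}
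\subsection{Proof of the inequality.}\label{proofsec}

\begin{proposition}\label{filtprop}
Let $M=F_0\supset\cdots\supset F_{j+1}=0$ be a filtered vector space with Hilbert function $H=(h_0,\ldots,h_j)$. If an endomorphism $\ell$ of $M$ satisfies $\ell F_i\subset F_{i+1}$ for $0\le i\le j$, then $P_{\ell,M}\le H^\vee$.
\end{proposition}
\begin{proof}
Fix $r\ge1$, and let $N$ be the span of the $r$ longest strings of a Jordan basis (of all the strings, if there are fewer than $r$). Then $\ell N\subset N$, and $N\cap\ker\ell$ is spanned by the last vectors of these strings, so it has dimension at most $r$. Set
\[
N_i=N\cap F_i,\qquad n_i=\dim N_i-\dim N_{i+1}.
\]
Since $N_i/N_{i+1}$ embeds in $F_i/F_{i+1}$, we have $n_i\le h_i$. Since $\ell$ maps $N_i$ into $N_{i+1}$ with a kernel of dimension at most $r$, we have $n_i\le r$. Therefore
\begin{equation}\label{keyeq}
p_1+\cdots+p_r=\dim N=\sum_{i=0}^j n_i\le\sum_{i=0}^j\min\{r,h_i\}.
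\end{equation}
By Equation \eqref{conjeq}, this is the assertion.
\end{proof}

The following is \cite[Theorem 2.5]{IMM}, without the assumptions made there that $M$ lies in a free module and, in part (ii), that $\ell$ is homogeneous.

\begin{theorem}[Iarrobino, Macias Marques, McDaniel]\label{mainthm}
Suppose that $M$ is a finite module over a local Artinian $\F$-algebra $(\A,\m,\F)$, and that $\ell\in\m$.
\begin{enumerate}[(i).]
\item We have $P_{\ell,M}\le H(M)^\vee$.
\item If $\A$ is graded by a weight function $\w$ with $\A_0=\F$, and $M$ is a graded module, then also $P_{\ell,M}\le H_\w(M)^\vee$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) take $F_i=\m^iM$ or $F_i=M\cap\m^i\A^k$, whichever defines $H(M)$. For (ii) take $F_i=\bigoplus_{d\ge i}M_d$. In each case $\m F_i\subset F_{i+1}$, so Proposition \ref{filtprop} applies to multiplication by $\ell$.
\end{proof}

\subsection{Comparison with earlier proofs, and examples.}\label{comparesec}

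\begin{remark}[Steps that are no longer needed]
The local proof in \cite{IMM} extends the claim to all $\F[\ell]$-submodules and argues by double induction. At each step it chooses a complement of maximal order to a longest string, follows the change in the Hilbert function, and uses that conjugation reverses dominance. None of these steps occurs above, and the graded case needs neither a homogeneous Jordan basis nor an argument of its own. Unlike the Lie-theoretic approach, ours uses no generic element, orbit dimension or semicontinuity.

The tableau argument is the shortest earlier one that we know. One first proves that, for each $i$, the diagram of $P_{\ell,F_{i+1}}^\vee$ lies in that of $P_{\ell,F_i}^\vee$, and that their difference has at most one box in each column \cite[\S 3]{KT}. These differences fill the diagram of $P_{\ell,M}^\vee$, and counting the boxes in its first $r$ columns gives the bound in \eqref{keyeq}. The final count is the same as ours. The saving is the lemma comparing the two Jordan types, which concerns all powers of $\ell$ on all the $F_i$. In its place we use only the kernel of $\ell$ on $N$.
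\end{remark}

The first example shows why we pass from the strings to their span.

\begin{example}[Counting basis vectors by order fails]
Let $\A=\F[x,y]/(x^2-xy^2,\,y^4)$ and $\ell=x$, a pair considered in \cite[\S 2.6]{IMM}. Here $H(\A)=(1,2,2,2,1)$, and a Jordan basis has the strings
\[
(1,\,x,\,xy^2),\qquad (y,\,xy,\,xy^3),\qquad (x-y^2),\qquad (xy-y^3).
\]
Take $r=3$. The first three strings contain three vectors of order one, namely $x$, $y$ and $x-y^2$, although $h_1=2$. So the count used for graded algebras does not apply as it stands. However, the span of these strings is $N=\langle 1,x,y,xy,y^2,xy^2,xy^3\rangle$, and $(n_0,\ldots,n_4)=(1,2,2,1,1)$ satisfies $n_i\le\min\{3,h_i\}$.
\end{example}

The second shows that it can be useful to allow non-homogeneous $\ell$ in Theorem~\ref{mainthm}(ii).

\begin{example}[A grading bounds every Jordan type]
Let $\A=\F[x,y,z]/\bigl((x,y)^3,xz,yz,z^2\bigr)$, with basis $1,x,y,z,x^2,xy,y^2$. Then $H(\A)=(1,3,3)$, and part (i) gives $P_{\ell,\A}\le(3,2,2)$. For the weights $\w(x,y,z)=(1,1,2)$ we have $H_\w(\A)=(1,2,4)$, so part (ii) gives the better bound $P_{\ell,\A}\le(3,2,1,1)$ for every $\ell\in\m$. It is attained by $\ell=x$, with strings $(1,x,x^2)$, $(y,xy)$, $(y^2)$ and $(z)$.
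\end{example}

\section{Equality and the strong Lefschetz property.}\label{equalsec}
In the setting of Proposition \ref{filtprop}, write $G_i=F_i/F_{i+1}$, and let $\bar\ell\colon G_i\to G_{i+1}$ be the map induced by $\ell$.

\begin{proposition}[The case of equality]\label{equalprop}
If $P_{\ell,M}=H^\vee$, then for all $0\le a\le b\le j$ the map $\bar\ell^{\,b-a}\colon G_a\to G_b$ has rank $\min\{h_a,h_{a+1},\ldots,h_b\}$.
\end{proposition}
\begin{proof}
Let $r$ be this minimum. The map factors through each of $G_a,\ldots,G_b$, so its rank is at most $r$, and we may assume that $r\ge1$. For this $r$, take $N_i$ and $n_i$ as in the proof of Proposition~\ref{filtprop}. Equality holds in \eqref{keyeq}, so it holds term by term, and $n_i=r$ for $a\le i\le b$. For these $i$ we have
\[
\dim\ell N_i\ge\dim N_i-r=\dim N_{i+1},
\]
whence $\ell N_i=N_{i+1}$. Thus $\ell^{b-a}N_a=N_b$, and the image of $\bar\ell^{\,b-a}$ contains the subspace $N_b/N_{b+1}$ of $G_b$, which has dimension $r$.
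\end{proof}

Recall that a linear form of a graded Artinian algebra is \emph{strong Lefschetz} if multiplication by each of its powers has maximal rank in each degree. Following \cite{IMM}, an element $\ell\in\m$ has \emph{strong Lefschetz Jordan type} if $P_{\ell,\A}=H(\A)^\vee$.

\begin{corollary}\label{SLcor}
Let $(\A,\m,\F)$ be a local Artinian $\F$-algebra with unimodal Hilbert function. If $\ell\in\m$ has strong Lefschetz Jordan type, then its class in $\m/\m^2$ is strong Lefschetz for the associated graded algebra $\A^\ast=\bigoplus_i\m^i/\m^{i+1}$.
\end{corollary}
\begin{proof}
Apply Proposition \ref{equalprop} with $F_i=\m^i$. By unimodality, $\min\{h_a,\ldots,h_b\}=\min\{h_a,h_b\}$.
\end{proof}

When $\A$ is standard graded we have $\A^\ast\cong\A$, and the Corollary says that the linear part of $\ell$ is strong Lefschetz. This is the harder direction of \cite[Proposition 2.14]{IMM}, which is proved there by adjusting the Jordan strings one at a time.

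\end{document}
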